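\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\wid}{width}

\begin{document}

\title[Point-pushing and asymptotic dimension]
{Point-pushing and asymptotic dimension for infinite-type surface
mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

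\begin{abstract}
Let $S$ be an infinite-type surface and let
$\PMap_c(S)\leq G\leq\Map(S)$ be a locally bounded Polish subgroup
with a non-displaceable subsurface. We give a short proof that
$\asdim G=\infty$. This contains the theorem of Kopreski--Shaji, who
assume in addition that $G$ is boundedly generated or is one of three
specific groups. We move punctures across one fixed foliation, obtain
a cube of filling laminations from Baire's theorem, and apply
Lebesgue's covering theorem. No hyperbolicity, hierarchical or
otherwise, is used, and neither is Gabai's work on ending lamination
spaces.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $S$ be an infinite-type surface and $G\leq\Map(S)$ a Polish
subgroup. Call a connected metric graph an \emph{arc and curve model}
for $G$ if its vertices are finite collections of simple arcs and
curves on $S$, and $G$ acts isometrically by permuting them. We prove
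the two main theorems of Kopreski--Shaji \cite{KS}, the second with
weaker hypotheses.

\begin{theorem}\label{thm:model}
Suppose that $G$ is locally bounded.
\begin{enumerate}
\item $G$ has an arc and curve model $\M$ whose orbit map
$G\to V(\M)$ is a continuous coarse equivalence.
\item When $G$ is boundedly generated, $\M$ may be taken to be a
Cayley--Abels--Rosendal graph, and the orbit map is then a
quasi-isometry.
\end{enumerate}
\end{theorem}

A compact subsurface is \emph{non-displaceable by $G$} if none of its
$G$-translates can be isotoped off it.

\begin{theorem}\label{thm:asdim}
Suppose that $G$ is locally bounded and contains $\PMap_c(S)$, and
that some compact subsurface is non-displaceable by $G$. Then
$\asdim G=\asdim\M=\infty$.
\end{theorem}

In \cite{KS} the group is further required to be boundedly generated
or one of $\overline{\PMap_c(S)}$, $\PMap(S)$, $\Map(S)$. As explained
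there, Theorem~\ref{thm:asdim} settles Question~1.8 of
Grant--Rafi--Verberne \cite{GRV}, and with their results it determines
$\asdim\Map(S)$ whenever $S$ is stable and $\Map(S)$ is boundedly
generated.

The difficulty lies in Theorem~\ref{thm:asdim}. The proof in
\cite{KS}, the only earlier one we know, constructs special generating
sets in order to apply a theorem of Kopreski \cite{Kop}. That theorem
uses hierarchical hyperbolicity to separate a higher-rank case from a
hyperbolic one. In the hyperbolic case it uses alignment-preserving
maps and covering maps to embed the ending lamination space of a
punctured sphere in a Gromov boundary, and then appeals to Gabai's
identification of this space with a N\"obeling space \cite{Gab14}. We
replace all of these steps with a direct proof of the following
statement, in which $\cc W$ is the curve graph.

\begin{theorem}\label{thm:finite}
Fix a genus and an integer $k\geq1$, and let $W$ be a finite-type
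surface of that genus with sufficiently many punctures. There is a
finite set $\Phi\subset\PMap(W)$ with the following property. If
$\PMap(W)$ is covered by sets whose images under an orbit map to
$\cc W$ have uniformly bounded diameter, then some translate $g\Phi$
meets at least $k+1$ of these sets.
\end{theorem}

\subsection{Outline}

Section~\ref{sec:prelim} lists the standard facts that we use. In
Section~\ref{sec:cube} we build a $k$-cube of filling laminations. We
start from the foliations obtained by moving punctures across a
pseudo-Anosov foliation. A curve can have zero measure for one of
these only if the punctures it encloses line up along a leaf. An
arbitrarily small perturbation, which winds a spare puncture around
one of them, gives the curve positive measure, and $k+1$ spare
punctures are enough to do this over a whole $k$-cube. Baire's theorem
then handles all curves at once. Section~\ref{sec:covers} deduces
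Theorem~\ref{thm:finite}, Section~\ref{sec:model} proves
Theorem~\ref{thm:model}, and Section~\ref{sec:asdim} proves
Theorem~\ref{thm:asdim}.

\subsection{Attribution}

Moving marked points across a fixed foliation is the method of
Leininger--Schleimer \cite{LS09,LS14}, who credit the one-point case
to Bromberg; see also \cite{CH}. Avoiding one curve at a time and
passing to a limit is Gabai's strategy \cite{Gab09,Gab14}, and
Proposition~\ref{prop:cube} is far weaker than his results. The
limiting argument in Section~\ref{sec:covers} is that of Kobayashi
\cite{Kob} and Luo (see \cite{MM1}). Projecting to a non-displaceable
subsurface to bound distance from below is due to Mann--Rafi
\cite{MR}. The graph in Section~\ref{sec:model} is the one in
\cite{KS}, which builds on \cite{BDHL}; we only shorten the
verification. What we believe to be new is
Proposition~\ref{prop:dense} and the resulting route to
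Theorem~\ref{thm:asdim}.

\section{Preliminaries}\label{sec:prelim}

Surfaces are connected and orientable, with compact boundary
components, and $\Map(S)=\pi_0\Homeo^+(S)$. Unless it is used as a
representative, a \emph{curve} is an isotopy class of essential,
non-peripheral simple closed curves.

\subsection{Coarse structure}\label{sec:coarse}

A subset $A$ of a Polish group $G$ is \emph{coarsely bounded} if it is
bounded in every continuous left-invariant pseudometric. Equivalently,
for each identity neighborhood $U$ we have $A\subset(FU)^n$ for some
finite $F$ and some $n$. Such sets are closed under finite unions,
products and inverses, and the coarse structure of $G$ is generated by
the sets $\{(g,h):g^{-1}h\in A\}$. The group is \emph{locally bounded}
if it has a coarsely bounded identity neighborhood, and
\emph{boundedly generated} if it has a coarsely bounded generating
set. The second property implies the first, and in that case the
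quasi-isometry type of $G$ is that of the word metric of any open,
symmetric, coarsely bounded generating set. All of this is in
\cite[Ch.~2]{Ros}.

A \emph{Cayley--Abels--Rosendal graph} for $G$ is a connected,
countable simplicial graph with a continuous, vertex-transitive action
that has finitely many edge orbits and coarsely bounded vertex
stabilizers \cite{BDHL}.

For $G\leq\Map(S)$ and a compact subsurface $\Delta$, let $\nu_\Delta$
consist of the elements of $G$ that have a representative equal to the
identity on $\Delta$. These open subgroups form a neighborhood base at
the identity.

\subsection{Dimension}

A metric space has $\asdim<k$ if for every $R$ it has a uniformly
bounded cover such that each closed $R$-ball meets at most $k$
members. This is a coarse invariant, and is monotone under passing to
subspaces \cite{BD}.

Throughout, $K=[0,1]^k$. \emph{Lebesgue's covering theorem} says that
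if no member of an open cover of $K$ meets two opposite faces, then
some point lies in $k+1$ members \cite[Ch.~IV]{HW}.

\subsection{Measured laminations}

Let $W$ be a finite-type surface and $\ML(W)$ its space of compactly
supported measured laminations, which we identify with measured
foliations \cite{FLP}. It is homeomorphic to a Euclidean space, and
convergence in it means convergence of intersection numbers with every
curve. Weighted curves are dense, the intersection number $i$ is
continuous, and the laminations of unit hyperbolic length form a
compact set. Call $\lambda$ \emph{filling} if $i(\lambda,\alpha)>0$
for every curve $\alpha$. The support of a filling $\lambda$ is
minimal, and any $\lambda'\neq0$ with $i(\lambda,\lambda')=0$ has the
same support.

Let $T=T_{\gamma_1}^{n_1}\cdots T_{\gamma_p}^{n_p}$ be a product of
Dehn twists about distinct disjoint curves. Ivanov's inequality
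\cite[Lem.~4.2]{Iva}, extended from curves to $\ML(W)$ by continuity,
states that
\begin{equation}\label{eq:twist}
i(\lambda,T\lambda')+i(\lambda,\lambda')\ \geq\
\sum_j(|n_j|-2)\,i(\lambda,\gamma_j)\,i(\lambda',\gamma_j).
\end{equation}

\subsection{Flat structures}\label{sec:flat}

Let $X$ be a closed surface of the given genus, and let $\varphi$ be a
pseudo-Anosov map of $X$ with four marked points. Let $Q$ consist of
the marked points and the singularities, and pass to a power of
$\varphi$ that fixes $Q$ pointwise. Then $X\setminus Q$ has flat
coordinates $(x,y)$, defined up to sign and translation, in which
$\varphi(x,y)=(x/\rho,\rho y)$ for some $\rho>1$. The vertical
foliation has no closed leaf and no leaf with both ends in $Q$, and
each infinite vertical ray is dense \cite{FLP}. The \emph{width} of a
path $c$ is $\int_c|dx|$.

Let $P\subset X\setminus Q$ be a set of $n$ points. Put
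$W_A=X\setminus(Q\cup A)$ for $A\subset P$, and $W=W_P$. Let $\HH$ be
the group of orientation-preserving homeomorphisms of $X$ that fix $Q$
pointwise, with the uniform topology. For $f\in\HH$, let
$\lambda_A(f)\in\ML(W_A)$ be the pull-back under $f$ of the vertical
foliation with its measure $|dx|$. For a curve $\alpha$ in $W_A$,
\[
w_A(f,\alpha):=i(\lambda_A(f),\alpha)
\]
is the infimal width of a loop homotopic to $f(\alpha)$ in $f(W_A)$.
Let $\ell_A(f,\alpha)$ be the infimal length of such a loop. We drop
the subscript when $A=P$. Both infima are realized by a flat
\emph{geodesic representative}. This may pass through punctures, but
it is a uniform limit of loops in the homotopy class whose lengths and
widths converge to its own \cite[\S2]{DLR}. We record three
consequences.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:mono} Filling in punctures does not increase $w$ or
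$\ell$. If $\psi$ is a time map of the flow of a vertical vector field
supported off $Q$, then $\lambda_A(\psi f)=\lambda_A(f)$.

\item\label{F:cont} The functions $w(f,\alpha)$ and $\ell(f,\alpha)$
are continuous in $f$, and hence so is $\lambda(f)$. Indeed, if
$f_m\to f$, then $f(P)$ is carried to $f_m(P)$ by diffeomorphisms
supported near $f(P)$ and tending to the identity in the $C^1$
topology. These and their inverses change the length and width of a
loop by $o(1)$ times its length.

\item\label{F:tree} If $w_A(f,\alpha)=0$, then the geodesic
representative is vertical. Its image is a tree containing at most one
point of $Q$, and $f(\alpha)$ is isotopic into any neighborhood of
this tree. So $\alpha$ bounds a disc in $X$ with at most one point of
$Q$, and this disc is unique since $|Q|\geq4$. We say that $\alpha$
\emph{encloses} the punctures in the disc. The geodesic representative
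passes through the $f$-image of each of them.
\end{enumerate}

A \emph{family} is a continuous map $K\to\HH$, written $t\mapsto f_t$.

\section{A cube of filling laminations}\label{sec:cube}

From now on $n\geq3k+3$.

\subsection{Thin perturbations}

Let $(f_t)$ be a family and $A\subset P$. Choose flat coordinates
centered at each point of $f_t(A)$, continuously in $t$. Choose $r>0$
so that for every $t$ the coordinate squares $[-2r,2r]^2$ are
embedded, disjoint, and miss $Q$. Given a diffeomorphism $h=(h_1,h_2)$
of $\R^2$ supported in $(-r,r)^2$ and $0<\eps<1$, let
$h^\eps_t\in\HH$ be given in each square by
\[
(x,y)\longmapsto\bigl(\eps h_1(x/\eps,y),\,h_2(x/\eps,y)\bigr),
\]
and by the identity elsewhere. It is supported in the thin rectangles
$[-\eps r,\eps r]\times[-r,r]$, and it may move punctures that lie in
them.

\begin{lemma}\label{lem:thin}
As $\eps\to0$, $\lambda(h^\eps_tf_t)\to\lambda(f_t)$ uniformly in $t$.
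\end{lemma}

\begin{proof}
Let $t_m\to t$ and $\eps=\eps_m\to0$. Write $f_m=f_{t_m}$ and
$h_m=h^{\eps}_{t_m}$, and let $R_m$ be the union of the thin
rectangles. We show that $w(h_mf_m,\beta)\to w(f_t,\beta)$ for each
curve $\beta$.

Let $c$ be a polygonal representative of $f_t(\beta)$ with no vertical
edge and with nearly minimal width. For large $m$ it also represents
$f_m(\beta)$, and $c\cap R_m$ has length $O(\eps)$. The derivative of
$h_m$ is $O(1/\eps)$, and that of its first coordinate is $O(1)$.
Hence $h_m(c)$ has bounded length, and width at most
$\wid(c)+O(\eps)$. It follows that $\ell(h_mf_m,\beta)$ is bounded and
that $\limsup w(h_mf_m,\beta)\leq w(f_t,\beta)$.

For the reverse inequality, choose representatives $c_m$ of
$f_m(\beta)$ such that $h_m(c_m)$ has bounded length and has width at
most $w(h_mf_m,\beta)+o(1)$. We squeeze $R_m$ horizontally. Fix a
smooth bump function $\chi$ supported in $(-2r,2r)$ and equal to $1$
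on $[-r,r]$, and let $[x]$ be the point of $[-\eps r,\eps r]$ nearest
to $x$. Choose $\theta_m\in(0,1)$ with $\theta_m\wid(c_m)\to0$, and
define $\kappa_m$ in each square by
\[
\kappa_m(x,y)=\bigl(x-(1-\theta_m)\chi(x)\chi(y)[x],\ y\bigr).
\]
For large $m$ the first coordinate is strictly increasing in $x$, so
$\kappa_m\in\HH$, and $\kappa_m$ tends to the identity. In $R_m$ it
multiplies width by $\theta_m$. Outside $R_m$ it increases width by at
most $O(\eps)$ times length, and there $c_m$ coincides with
$h_m(c_m)$. Therefore
\[
w(\kappa_mf_m,\beta)\leq\wid(\kappa_mc_m)\leq w(h_mf_m,\beta)+o(1).
\]
The left side tends to $w(f_t,\beta)$ by \ref{F:cont}.
\end{proof}

\subsection{Crossing one curve}

\begin{proposition}\label{prop:dense}
Let $(f_t)$ be a family and $\alpha$ a curve in $W$. Then
$t\mapsto\lambda(f_t)$ is a uniform limit of maps
$t\mapsto\lambda(f'_t)$, where $(f'_t)$ is a family with
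$w(f'_t,\alpha)>0$ for all $t$.
\end{proposition}

\begin{proof}
We may assume that $w(f_t,\alpha)=0$ for some $t$. By \ref{F:tree},
$\alpha$ encloses at least two punctures, at most one of them in $Q$.
Fix two enclosed punctures and let $A$ be the set of those among them
that lie in $P$. We call the one or two points of $A$, and also their
images, \emph{anchors}. Note that $\alpha$ is still essential and
non-peripheral in $W_A$. Choose distinct \emph{guards}
$u_0,\dots,u_k\in P\setminus A$, and fix $L>\max_t\ell(f_t,\alpha)$.

\smallskip\noindent\emph{Step 1: put a guard on the leaf of an anchor.}
We find a family $(g_t)$, as close as we like to $(f_t)$, and closed
sets $B_0,\dots,B_k$ covering $K$, such that:
\begin{itemize}
\item[$(*)$] For $t\in B_j$, a vertical segment $\sigma_j(t)$ of
length greater than $L$, continuous in $t$, runs from an anchor to
$g_t(u_j)$. Prolonged to twice its length, it meets neither $Q$ nor
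any further anchor.
\end{itemize}

Let $\delta>0$ be small and let $t_0\in K$. The leaf through an anchor
at time $t_0$ is infinite in at least one direction. Starting from the
last anchor in that direction, we get a vertical ray that meets
neither $Q$ nor another anchor. This ray is dense, so for every $j$ it
has an initial segment of length greater than $L$ that ends within
$\delta$ of $f_{t_0}(u_j)$. For $t$ near $t_0$, the corresponding
segment from the same anchor at time $t$ still ends within $\delta$ of
$f_t(u_j)$, and still satisfies the last sentence of $(*)$.

Triangulate $K$ finely. Let $B_j$ be the union of the closed stars, in
the second barycentric subdivision, of the barycenters of the
$j$-simplices. These stars are small and, for fixed $j$, disjoint. So
we may choose segments $\sigma_j(t)$ as above, continuously on $B_j$.
The vector from $f_t(u_j)$ to the end of $\sigma_j(t)$ extends
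continuously from $B_j$ to $K$ with norm less than $\delta$. Push each
guard along its vector, by a homeomorphism supported in a disc of
radius $2\delta$, to obtain $g_t$. For small $\delta$ we still have
$\ell(g_t,\alpha)<L$.

\smallskip\noindent\emph{Step 2: slide the guard up to the anchor.}
Choose coordinates at the anchors $g_t(A)$ and a number $r<L$ as for
Lemma~\ref{lem:thin}. By $(*)$, two segments $\sigma_i(t)$ and
$\sigma_j(t)$ can overlap only if they leave the same anchor in the
same direction. A partition of unity therefore gives smooth vertical
vector fields $V_t$, continuous in $t$ and vanishing near $Q$ and near
the anchors, with the following property. For $t\in B_j$, the field
$V_t$ is nonzero and points back along $\sigma_j(t)$ at all points of
$\sigma_j(t)$ that are at least $r/4$ from its start.

Let $\psi_t$ be the flow of $V_t$ for a large fixed time. It fixes the
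anchors. For $t\in B_j$, the point $\psi_tg_t(u_j)$ has coordinates
$(0,y)$ with $0<|y|\leq r/4$ at the anchor of $\sigma_j(t)$. By
\ref{F:mono}, $\lambda(\psi_tg_t)=\lambda(g_t)$.

\smallskip\noindent\emph{Step 3: wind the guard around the anchor.}
Let $\zeta$ be a diffeomorphism of $\R^2$ that is supported in the
disc $|z|<r/2$, preserves horizontal lines, fixes the origin, and
moves every $(0,y)$ with $0<|y|\leq r/4$ off the $y$-axis. Let $\tau$
be the cube of a Dehn twist supported in the annulus $r/2<|z|<r$. Set
\[
f^\eps_t=\tau^\eps_t\,\zeta^\eps_t\,\psi_t\,g_t .
\]
By Lemma~\ref{lem:thin} with $h=\tau\zeta$, we have
$\lambda(f^\eps_t)\to\lambda(g_t)$ uniformly as $\eps\to0$. It remains
to show that, for small $\eps$, $w(f^\eps_t,\alpha)>0$ for all $t$.

\smallskip\noindent\emph{Step 4: $\alpha$ has positive width.}
Suppose instead that $w(f^{\eps_m}_{t_m},\alpha)=0$ with $\eps_m\to0$.
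We may assume that $t_m\to t$, that all $t_m$ lie in a single $B_j$,
and that all $\sigma_j(t_m)$ start at the same anchor $a\in A$. Write
$u=u_j$ and $A'=A\cup\{u\}$. In the limit, $w(g_t,\alpha)=0$.

Let $Y$ be the tree of points joined to $g_t(a)$ by a vertical path of
length at most $L$. It misses $g_t(u)$, because $\sigma_j(t)$ is
longer than $L$. Let $D$ be a disc neighborhood of $Y$ that meets
$g_t(Q\cup A')$ only in $Y$. By \ref{F:tree}, $\alpha$ does not
enclose $u$, and $g_t(\alpha)$ is homotopic in $g_t(W_{A'})$ to a loop
$c\subset D$.

Now omit the twist, and put
\[
e_m=\psi_{t_m}^{-1}\,\zeta^{\eps_m}_{t_m}\,\psi_{t_m}\,g_{t_m},
\qquad\text{so that}\qquad
f^{\eps_m}_{t_m}=\tau^{\eps_m}_{t_m}\,\psi_{t_m}\,e_m .
\]
Since $\zeta^\eps_t$ moves points by at most $\eps r$, we have
$e_m\to g_t$. Let $\gamma$ be the preimage under $\psi_{t_m}e_m$ of
the core of the twisting annulus at $a$. In $W_{A'}$ it bounds a disc
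containing exactly the punctures $a$ and $u$. The annulus at the other
anchor, if there is one, surrounds only one puncture of $W_{A'}$. Thus
the twist acts as $T_\gamma^{\pm3}$ on $W_{A'}$ and trivially on
$W_A$, and \ref{F:mono} gives
\begin{equation}\label{eq:zeros}
w_{A'}(e_m,T_\gamma^{\pm3}\alpha)=0,\qquad w_A(e_m,\alpha)=0 .
\end{equation}

We claim that also $w_{A'}(e_m,\alpha)=0$ for large $m$. The geodesic
representative of $e_m(\alpha)$ in $e_m(W_A)$ is vertical, passes
through $e_m(a)$, and is shorter than $L$. Any limit of these paths
lies in $Y$, so for large $m$ they lie in the interior of $D$. For
large $m$ the loop $c$ also represents $e_m(\alpha)$ in $e_m(W_{A'})$.
Hence $D$ contains loops of arbitrarily small width that are homotopic
to $c$ in $e_m(W_A)$. As there are punctures outside $D$, the surface
$e_m(W_A)$ retracts onto its intersection with $D$. So the homotopies
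can be taken inside $D$, where they miss $e_m(u)$. This proves the
claim.

By the claim, \eqref{eq:zeros} and \eqref{eq:twist}, we have
$w_{A'}(e_m,\gamma)\,i(\gamma,\alpha)=0$, with the intersection number
taken in $W_{A'}$. But the first factor is twice the horizontal
distance from $\psi_{t_m}e_m(a)$ to $\psi_{t_m}e_m(u)$ in the
coordinate square, which is positive by the choice of $\zeta$. The
second factor is positive because $\alpha$ separates $a$ from $u$.
This is a contradiction.
\end{proof}

\subsection{Crossing every curve}

Let $\mathcal L$ be the closure of the set of maps
$t\mapsto\lambda(f_t)$, over all families, in the completely
metrizable space $C(K,\ML(W))$.

\begin{proposition}\label{prop:cube}
There is $\Lambda\in\mathcal L$ such that every $\Lambda(t)$ is
filling, and such that $i(\Lambda(s),\Lambda(t))>0$ whenever $s$ and
$t$ lie on opposite faces of $K$.
\end{proposition}

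\begin{proof}
For each curve $\alpha$, the condition
$\min_ti(\Lambda(t),\alpha)>0$ is open in $\mathcal L$, and it is
dense by Proposition~\ref{prop:dense}. By Baire's theorem, the maps
with filling values are dense in $\mathcal L$. The condition on
opposite faces is open, so we need only one family that satisfies it.

We are free to position $P$. Take $k$ disjoint round discs in
$X\setminus Q$, with boundaries $\gamma_1,\dots,\gamma_k$, each
containing exactly three points of $P$, not collinear. For $t\in\R^k$,
let $f_t$ rotate the $j$th disc through the angle $2\pi t_j$, with the
angle tapering to zero across a thin collar. Then $f_{t+v}=f_tf_v$,
and for $v\in\Z^k$ the map $f_v$ is a multitwist with exponent
$\pm v_j$ about $\gamma_j$. A triangle has positive width in every
direction, so $w(f_t,\gamma_j)\geq b$ for some $b>0$ and all $t,j$.

Let $N\geq2$ be an integer, and let $s,t\in K$ have $s_j=0$ and
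$t_j=1$. Write $Ns=s'+v$ and $Nt=t'+v'$, where $s',t'\in K$ and
$v,v'\in\Z^k$ with $v'_j-v_j=N$. By \eqref{eq:twist} and the
compactness of $K$,
\[
i\bigl(\lambda(f_{Ns}),\lambda(f_{Nt})\bigr)
=i\bigl(\lambda(f_{s'}),f_{v-v'}\lambda(f_{t'})\bigr)\geq(N-2)b^2-C,
\]
where $C$ is independent of $s$, $t$ and $N$. The family
$t\mapsto f_{Nt}$ works for large $N$.
\end{proof}

\section{Covers of finite-type mapping class groups}\label{sec:covers}

We prove Theorem~\ref{thm:finite} for $W$ as above, that is, for at
least $|Q|+3k+3$ punctures. Write $\Gamma=\PMap(W)$, and let
$\Conf\subset X^P$ be the space of injections $P\to X\setminus Q$.

\begin{lemma}\label{lem:charts}
$\Conf$ has a finite cover by contractible open sets $U_i$ whose
nonempty pairwise intersections are connected. For each $i$ there is a
polygonal, essential, non-peripheral simple loop
$c_i\subset X\setminus Q$ that misses every configuration in $U_i$.
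\end{lemma}

\begin{proof}
Fix $n+1$ disjoint parallel copies of such a loop. Triangulate the
compact polyhedron $X^P$ so that the complement of $\Conf$ is a
subcomplex and, for each copy, so is the set of maps $P\to X$ whose
image meets it. Let the $U_i$ be the open stars of the open simplices
contained in $\Conf$. A nonempty intersection of two open stars is
again an open star. A configuration has only $n$ points, so each open
simplex, and with it its open star, misses the subcomplex belonging to
one of the copies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Restriction to $P$ is a fiber bundle $\HH\to\Conf$, so it has a
section $\xi_i$ over each $U_i$. For $f\in\HH$ with $z=f|_P\in U_i$,
set
\[
\pi_i(f)=[f^{-1}\xi_i(z)]\in\Gamma .
\]
This is locally constant in $f$. By connectedness, the class
$\pi_i(f)^{-1}\pi_j(f)=[\xi_i(z)^{-1}\xi_j(z)]$ depends only on $i$
and $j$. Let $\Phi$ be the finite set of these classes. Similarly, the
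curve $\beta_i=\xi_i(z)^{-1}(c_i)$ in $W$ depends only on $i$, and
$\pi_i(f)\beta_i=f^{-1}(c_i)$.

Let $\mathcal V$ be a cover of $\Gamma$ as in the theorem, and suppose
that each $g\Phi$ meets at most $k$ of its members. Take $\Lambda$
from Proposition~\ref{prop:cube} and families $(f^m_t)$ with
$\lambda(f^m_t)\to\Lambda(t)$ uniformly. For fixed $m$, the open sets
\[
O_V=\{t\in K:\pi_i(\varphi^{-m}f^m_t)\text{ is defined and lies in }V
\text{ for some }i\},\qquad V\in\mathcal V,
\]
cover $K$. All the elements $\pi_i(\varphi^{-m}f^m_t)$ for a given $t$
lie in one translate of $\Phi$, so no point lies in more than $k$ of
the $O_V$. By Lebesgue's theorem, some $O_V$ contains points $s_m$ and
$t_m$ on opposite faces. Hence, for suitable indices $i$ and $j$, the
curves
\[
\alpha_m=(f^m_{s_m})^{-1}\varphi^m(c_i),\qquad
\alpha'_m=(f^m_{t_m})^{-1}\varphi^m(c_j)
\]
lie in $V\beta_i$ and $V\beta_j$. Their distance in $\cc W$ is
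therefore at most some integer $d$ independent of $m$. Moreover,
\[
i(\lambda(f^m_{s_m}),\alpha_m)\leq\rho^{-m}\wid(c_i)\longrightarrow0,
\]
and likewise $i(\lambda(f^m_{t_m}),\alpha'_m)\to0$.

Join $\alpha_m$ to $\alpha'_m$ by a sequence of $d+1$ consecutively
disjoint or equal curves, and scale each to unit hyperbolic length.
The scaling factors are bounded above. Along a subsequence these
curves converge to nonzero laminations $\lambda_0,\dots,\lambda_d$,
while $s_m\to s$ and $t_m\to t$ with $s,t$ on opposite faces. By
continuity,
\[
i(\Lambda(s),\lambda_0)=i(\lambda_0,\lambda_1)=\dots
=i(\lambda_{d-1},\lambda_d)=i(\lambda_d,\Lambda(t))=0 .
\]
Since $\Lambda(s)$ is filling, each lamination in this chain has the
same support as $\Lambda(s)$. Thus $i(\Lambda(s),\Lambda(t))=0$,
contrary to the choice of $\Lambda$.
\end{proof}

\section{Arc and curve models}\label{sec:model}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
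Choose a compact, connected, $\pi_1$-injective subsurface $\Delta$
with $\chi(\Delta)\leq-3$, large enough that $\nu_\Delta$ is coarsely
bounded. Let $\mu$ be a finite set of curves in $\Delta$ that fills
it, and let $H$ be the stabilizer of $\mu$ in $G$. By the Alexander
method \cite[\S2.3]{FM}, $\nu_\Delta$ has finite index in $H$. So $H$
is open and coarsely bounded, and it has countable index in $G$.

Choose $z_1,z_2,\dots$ that generate $G$ together with $H$. Let $\M$
have vertex set $G\mu$. Join two distinct vertices by an edge if they
form a translate of some pair $\{\mu,z_i\mu\}$, and give the edge the
least such $i$ as its length. Then $\M$ is a connected arc and curve
model. The orbit map is continuous and onto $V(\M)$, and
$d_\M(g\mu,h\mu)$ is a continuous left-invariant pseudometric on $G$.
Coarsely bounded sets are therefore bounded for it. Conversely, for an
integer $R\geq1$,
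\[
d_\M(\mu,g\mu)\leq R\ \Longrightarrow\ g\in(HZ_RH)^R,
\qquad Z_R=\{1,z_1^{\pm1},\dots,z_R^{\pm1}\},
\]
and $(HZ_RH)^R$ is coarsely bounded. The pseudometric thus induces the
coarse structure of $G$, which proves (1).

If $G$ is boundedly generated, then a generating set lies in $(FH)^p$
for some finite $F$ and some $p$. So finitely many $z_1,\dots,z_R$
suffice, and we give all edges length one. Now $\M$ is a
Cayley--Abels--Rosendal graph, and $d_\M(\mu,g\mu)$ differs by at most
one from the word length of $g$ in the open, symmetric, coarsely
bounded generating set $HZ_RH$. This proves (2).
\end{proof}

\section{Asymptotic dimension}\label{sec:asdim}

\begin{proof}[Proof of Theorem~\ref{thm:asdim}]
Build $\M$ as in Section~\ref{sec:model}, with $\Delta$ large enough
to be non-displaceable by $G$. Given $k$, we show that
$\asdim V(\M)\geq k$. Since $S$ has infinite type, we can enlarge
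$\Delta$ repeatedly by attaching a $\pi_1$-injective pair of pants
along one boundary curve. This preserves the genus and adds a boundary
component. We obtain a compact subsurface $\Sigma\supset\Delta$ whose
interior $W$ satisfies Theorem~\ref{thm:finite}.

Every vertex $g\mu$ has nonempty subsurface projection
$\pi_\Sigma(g\mu)\subset\cc W$. Otherwise each curve of $g\mu$ could
be isotoped off $\Sigma$, and then so could the subsurface $g\Delta$
that they fill, contrary to non-displaceability. The distance between
the projections of two curves is bounded in terms of their
intersection number \cite[\S2]{MM2}. A path in $\M$ of length at most
$R$ has at most $R$ edges, and these lie in finitely many $G$-orbits,
so the intersection numbers along it are bounded in terms of $R$.
Hence $\pi_\Sigma$ takes uniformly bounded families of sets in $V(\M)$
to uniformly bounded families in $\cc W$.

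Each $g\in\PMap(W)$ extends to an element of $\PMap_c(S)\leq G$. The
vertex $g\mu$ does not depend on the extension, and
$\pi_\Sigma(g\mu)=g\mu$. Let $R=\max_{h\in\Phi}d_\M(\mu,h\mu)$, so
that $g\Phi\mu$ lies in the $R$-ball about $g\mu$. Pull back any
uniformly bounded cover of $V(\M)$ under $g\mapsto g\mu$. By the
previous paragraph the resulting cover of $\PMap(W)$ satisfies the
hypothesis of Theorem~\ref{thm:finite}. So some $R$-ball in $V(\M)$
meets $k+1$ members of the original cover, and $\asdim V(\M)\geq k$.

As $k$ was arbitrary, $\asdim V(\M)=\infty$. The same holds for $\M$
by monotonicity, and for $G$ by Theorem~\ref{thm:model}.
\end{proof}

\end{document}
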